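\documentclass[conference]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsthm,amssymb,stmaryrd,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Nplus}{\mathbb{N}^+}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\nf}[1]{\overline{#1}}
\newcommand{\fun}[1]{\langle{#1}\rangle}
\newcommand{\sem}[1]{\llbracket{#1}\rrbracket}

\begin{document}
\title{High-School Identities and Type Isomorphism\\ in Randomized Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cost of deciding whether two expressions built from sums, products and exponentials agree on all positive integers. The classical procedures either evaluate the expressions, which produces towers of exponentials, or expand them into large normal forms. We show that the equational theory of $(\Nplus,+,\times,\uparrow)$ is decidable in randomized polynomial time with one-sided error, for any depth of nesting and even when subexpressions are shared. The same algorithm decides isomorphism of simple types with sums, products and arrows. With the constant $1$, or the unit type, the running time is polynomial in the size of the input and in the bit length of the constant terms of its exponents. Up to this dependence on constants, and with randomness allowed, this answers a question of Ilik. Removing the randomness would derandomize polynomial identity testing.
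\end{abstract}

\section{Introduction}

Records, variants and functions let a programmer write the same interface in many ways. A tool that searches a library by type \cite{rittri} should see through these differences, and it should do so quickly. For records and functions this is understood: isomorphism of types is decidable \cite{soloviev}, and very efficient algorithms exist \cite{gil05,gil07}. What does it cost to add variants?

The types in question are the terms
\[
\Ecal\ni f,g ::= 1 ~|~ x_j ~|~ f+g ~|~ fg ~|~ f^g,
\]
where $1$ is read as the unit type and $f^g$ as $g\to f$. We write $f\cong g$ if there are lambda terms between $f$ and $g$ whose two composites are $\beta\eta$-equal to identities, with the full $\eta$-law for sums, as in \cite{ilik14}. We write $\Nplus\vDash f\equiv g$ if $f$ and $g$ have the same value at all positive integers. The familiar laws of $1$, $+$, $\times$ and exponentiation are called the High-School Identities (HSI). These notions are related as follows.

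\begin{theorem}[\cite{fiore}]\label{thm:sound}
If HSI proves $f=g$, then $f\cong g$. If $f\cong g$, then $\Nplus\vDash f\equiv g$.
\end{theorem}

Ilik \cite{ilik14} showed that isomorphism is decidable for a subclass $\mathcal L\subset\Ecal$ due to Gurevi\v{c}, and for all of $\Ecal$ when base types are interpreted by finite sets. He asked whether it can be decided in less than exponential time, for $\Ecal$ or at least for a subclass such as $\mathcal L$. He returned to the lack of a usable algorithm in \cite{ilik17}.

To state our answer, we fix how inputs are measured. The pair $f,g$ is given as a directed acyclic graph with $n$ nodes, so subterms may be shared. Call a term \emph{trivial} if it is $1$, a product of trivial terms, or a power with a trivial base. These are exactly the terms whose value is always $1$, and HSI proves them equal to $1$. We assume that all trivial subterms of the input have been replaced by $1$. The \emph{constant term} of a term is defined by
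\begin{gather*}
c(1)=1,\qquad c(x_j)=0,\\
c(f+g)=c(f)+c(g),\qquad c(fg)=c(f)c(g),\\
c(f^g)=\begin{cases}0&\text{if $g$ contains a variable,}\\ c(f)^{c(g)}&\text{otherwise.}\end{cases}
\end{gather*}
Let $C$ be the maximum of $2$ and the constant terms of the \emph{exponents} that occur in the input.

\begin{theorem}[Main theorem]\label{thm:main}
There is a randomized algorithm that, given $f,g\in\Ecal$, runs in time polynomial in $n+\log C$ and has the following properties.
\begin{enumerate}
\item If $\Nplus\vDash f\equiv g$, it always accepts. Otherwise it rejects with probability at least $1/2$.
\item The same holds with $f\cong g$ in place of $\Nplus\vDash f\equiv g$.
\end{enumerate}
\end{theorem}

Time is counted in bit operations, and no unproved hypothesis is used. If $1$ does not occur in the input, all constant terms vanish. If the input is written without sharing and every exponent contains a variable, then $C\le 2^n$. This gives the following.

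\begin{corollary}\label{cor:corp}
The equational theory of $(\Nplus,+,\times,\uparrow)$ is in $\mathsf{coRP}$, and so is isomorphism of types built from variables by $+$, $\times$ and $\to$. Both problems remain in $\mathsf{coRP}$ with the constant $1$, for inputs without sharing in which every exponent contains a variable.
\end{corollary}

The theorem does not give polynomial time on all of $\Ecal$. A tower of closed terms makes $C$ enormous, and comparing such towers is a problem about individual integers that we leave open (Section~\ref{sec:conclusion}).

In Section~\ref{sec:log} we recall Wilkie's normal form and construct a formal logarithm on it. Section~\ref{sec:algorithm} gives the algorithm and proves part~1 of the theorem. By \cite{ilik14}, this already gives part~2 for $\mathcal L$. For all of $\Ecal$, part~2 needs the converse of the second implication in Theorem~\ref{thm:sound}. We prove that converse in Section~\ref{sec:types} to keep the paper self-contained; the contribution we put forward is the complexity bound. Section~\ref{sec:conclusion} discusses open problems and further related work.

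\subsection{Deciding the Identities of High-School Algebra}

Tarski asked whether HSI proves every identity of $\Nplus$. Wilkie \cite{wilkie} showed that it does not, and Gurevi\v{c} \cite{gurevic90} showed that no finite set of identities does. The identities are nevertheless decidable, by work of Richardson \cite{richardson} and Macintyre \cite{macintyre}; see also \cite{gurevic85}.

These procedures bound the number of zeros of $f-g$ and then test enough points. The number of points is only part of the cost. A term with $n$ nodes, evaluated at a single point, can produce a tower of exponentials of height proportional to $n$. Computing Wilkie's normal form avoids these values, but the normal form can be exponentially large even without exponentiation.

\subsection{The Idea of the Algorithm}

Ordinary polynomials are compared by evaluating them at a random point modulo a random prime \cite{schwartz,schonhage}. One would like to treat each power $f^g$ as a new variable. These variables are not independent, so the random point has to satisfy the multiplicative relations between them.

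We build such a point in rounds, one for each power. A formal logarithm, computed from partial derivatives, turns the multiplicative relations into linear relations between rational functions. We evaluate these functions modulo a prime, using the point from the previous round. Lattice reduction then replaces the residues by integers that satisfy the same short linear relations, and these integers are the exponents of the next point. No polynomial is expanded or factored, and each round lengthens the numbers by only polynomially many bits.

\section{Normal Forms and a Formal Logarithm}\label{sec:log}

Fix variables $x_1,\dots,x_d$ with $d\ge1$. Monomials always have coefficient $1$. An integer polynomial is \emph{positive} if it takes a positive value at every tuple of positive reals. A factor of a positive polynomial has no zero on the positive orthant, so it is positive up to sign.

Put $Z_0=\{x_1,\dots,x_d\}$. Given a set $Z_h$ of indeterminates, let $\Pcal_h$ consist of the positive irreducible elements of $\ZZ[Z_h]$ other than the members of $Z_h\setminus Z_0$. It includes the prime numbers and the $x_j$. Let $Z_{h+1}$ consist of $Z_0$ and an indeterminate $[p,m]$ for each $p\in\Pcal_h$ and each monomial $m\ne1$ in $Z_h$. These sets increase with $h$. Write $Z$ and $\Pcal$ for their unions, and put $R=\ZZ[Z]$.

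The positive elements of $R$ form the free commutative monoid on $\Pcal\cup(Z\setminus Z_0)$. For a monomial $m\neq1$, let $F\mapsto F^{[m]}$ be the endomorphism of this monoid with
\[
p^{[m]}=[p,m],\qquad [p,m']^{[m]}=[p,mm'],
\]
and let $F^{[1]}=F$. If $G=\sum_m n_m m$ has nonnegative coefficients, put $F^G=\prod_m(F^{[m]})^{n_m}$. With these operations each term $f$ evaluates to a nonzero polynomial $\nf f\in R$ with nonnegative coefficients, its \emph{normal form}.

\begin{example}
Both sides of Martin's identity \cite{cmartin},
\[
(x^z+x^z)^w(y^w+y^w)^z=(x^w+x^w)^z(y^z+y^z)^w,
\]
have the normal form $[2,w]\,[2,z]\,[x,zw]\,[y,zw]$. Thus four powers with different bases satisfy a multiplicative relation.
\end{example}

The next theorem is essentially Wilkie's \cite{wilkie}. We derive the form we need from a theorem of Ax \cite[Theorem~3]{ax}: if real analytic functions $\phi_1,\dots,\phi_k$ on $\RR_{>0}^d$ are linearly independent over $\QQ$ modulo constants, then $\RR(\phi_1,\dots,\phi_k,e^{\phi_1},\dots,e^{\phi_k})$ has transcendence degree over $\RR$ at least $k$ plus the rank of the Jacobian matrix of the $\phi_i$.

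\begin{theorem}\label{thm:wilkie}
$\Nplus\vDash f\equiv g$ if and only if $\nf f=\nf g$.
\end{theorem}
\begin{proof}
Interpret $[p,m]$ as $\exp(m\log p)$. This defines a homomorphism from $R$ to the analytic functions on $\RR_{>0}^d$, which sends $\nf f$ to the function defined by $f$. An exp-log function of one variable with arbitrarily large zeros is eventually zero \cite{hardy}. Applying this and analyticity to one variable at a time, we see that terms which agree on $\Nplus$ agree on $\RR_{>0}$. It remains to prove that the homomorphism is injective.

Let $\Pcal'_k$ be the set of nonconstant members of $\Pcal_k$. For $h\in\{k,k+1\}$, let $A(h,k)$ say that the functions $z$ $(z\in Z_h)$ and $\log p$ $(p\in\Pcal'_k)$ are algebraically independent over $\RR$. It suffices for this that
\begin{equation}\label{eq:logs}
\log z\quad(z\in Z_h\setminus Z_0),\qquad \log p\quad(p\in\Pcal'_k)
\end{equation}
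are linearly independent over $\QQ$ modulo constants. Indeed, consider finite sets $T\subseteq Z_h\setminus Z_0$ and $Z_0\subseteq P\subseteq\Pcal'_k$ that together contain every indeterminate and nonconstant base used in building their members. The corresponding $|T|+|P|$ functions in \eqref{eq:logs} have Jacobian rank $d$. They and their exponentials lie in the field generated by the $d+|T|+|P|$ functions in $Z_0\cup T\cup\log P$. By Ax's theorem these generators are algebraically independent.

Suppose that $Z_h$ is algebraically independent, as it is for $h=0$. Unique factorization gives the linear independence \eqref{eq:logs} for $k=h$, so $A(h,h)$ holds. For $A(h+1,h)$, a linear relation has the form
\[
\sum_{p\in\Pcal_h}G_p\log p=\text{constant},
\]
where $G_p\in\QQ[Z_h]$, and $G_p$ has no constant term if $p$ is a prime number. By $A(h,h)$, we have $G_p=0$ for nonconstant $p$. The other $G_p$ vanish too, as one sees by comparing the coefficients of each monomial $m\ne1$, since logarithms of primes are linearly independent over $\QQ$. Hence $A(h+1,h)$ holds, and $Z_{h+1}$ is algebraically independent.
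\end{proof}

We now define a substitute for the logarithm that can be computed without factoring. Take two copies $u=(u_z)_{z\in Z}$ and $v=(v_z)_{z\in Z}$ of the indeterminates, and further indeterminates $\xi_1,\dots,\xi_d$. Let $\Omega$ be the vector space over $\QQ(u,v,\xi)$ with a basis of symbols $\lg\pi$, one for each prime number $\pi$. For a positive integer $r$, put $\lg r=\sum_\pi\ord_\pi(r)\lg\pi$. Write $\mathbf 1$ for the tuple all of whose entries are $1$. Define elements of $\Omega$ by the simultaneous recursion
\begin{align*}
\ell(x_j)&=\xi_j\lg2,\qquad \ell([p,m])=m(u)\,\ell(p),\\
\dl(F)&=\sum_{z\in Z}\frac{z\,\partial F/\partial z}{F}(v)\;\ell(z) \qquad (0\ne F\in R),\\
\ell(F)&=\lg F(\mathbf 1)+\dl(F)\qquad (F\text{ positive}).
\end{align*}
The last line agrees with the first when $F$ is an indeterminate. Both $\dl$ and $\ell$ turn products into sums. Checking on the free generators gives $\ell(F^{[m]})=m(u)\ell(F)$, and therefore
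\begin{equation}\label{eq:power}
\ell(F^G)=G(u)\,\ell(F).
\end{equation}

\begin{lemma}\label{lem:log}
The vectors $\ell(z)$, $z\in Z$, are linearly independent over $\QQ$.
\end{lemma}
\begin{proof}
Enumerate $Z$ as $z_1,z_2,\dots$, starting with $x_1,\dots,x_d$, so that $[p,m]$ comes after the indeterminates of $p$ and $m$. Write $v_i$ for $v_{z_i}$. Let $\Qcal_k$ be the set of nonconstant irreducible elements of $\ZZ[z_1,\dots,z_k]$, taken up to sign, other than the indeterminates. We prove two statements by induction.
\begin{itemize}
\item[$I_k$:] The vectors $\lg\pi$, $\xi_j\lg2$ and $\dl(F)$, for $F\in\Qcal_k$, are linearly independent over $\QQ(u)$.
\item[$J_k$:] The vectors $\ell(z_1),\dots,\ell(z_k)$ and $\dl(F)$, for $F\in\Qcal_{k-1}$, are linearly independent over $\QQ$.
\end{itemize}
The statement $I_0$ is clear, and the $J_k$ imply the lemma.

Assume $I_{k-1}$, and consider a rational relation $\sum a_z\ell(z)+\sum b_F\dl(F)=0$ among the vectors of $J_k$. The vector $\ell([p,m])$ is $m(u)$ times one of
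\[
\lg p,\qquad \xi_j\lg2,\qquad \dl(p)+\lg p(\mathbf 1),
\]
according as $p$ is a prime number, is $x_j$, or lies in $\Qcal_{k-1}$. So the coefficient of $\dl(F)$ is $b_F+\sum_m a_{[F,m]}m(u)$. It must vanish, and the $m$ are distinct monomials other than $1$, so all these $b_F$ and $a_{[F,m]}$ are zero. The coefficients of $\xi_j\lg2$ and of $\lg\pi$ then show in the same way that the remaining $a_z$ are zero. This proves $J_k$.

Next put $K=\QQ(u,\xi,v_1,\dots,v_{k-1})$. The vectors in $I_{k-1}$ and $J_k$ have their coordinates in $K$. Let $F\in\Qcal_k\setminus\Qcal_{k-1}$, and write $F=\sum_{i=0}^eF_iz_k^i$ with $e\ge1$ and $F_0F_e\ne0$. By Gauss's lemma $F(v)$ is irreducible in $K[v_k]$, and different $F$ give non-associate elements. The coordinates of $F(v)\dl(F)$ lie in $K[v_k]$ and have degree at most $e$.

If $F(v)$ divided all these coordinates, $\dl(F)$ would not depend on $v_k$. Comparing the coefficients of $v_k^0$ and $v_k^e$ would then give
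\[
\dl(F_0)=\dl(F)=\dl(F_e)+e\,\ell(z_k).
\]
After factoring $F_0$ and $F_e$, this contradicts $J_k$. Hence some coordinate of $\dl(F)$ has a pole at $F(v)$. No other vector listed in $I_k$ has a pole there, so $\dl(F)$ cannot occur in a relation among them. Thus $I_k$ follows from $I_{k-1}$.
\end{proof}

\section{The Decision Procedure}\label{sec:algorithm}

\subsection{From Terms to Arithmetic Circuits}

If the input has no variable, add an unused one and count it among the $n$ nodes. Since trivial subterms have been removed, every subterm that contains a variable defines an unbounded function. Induction now shows that $c(a)$ is the constant coefficient of $\nf a$ for every subterm $a$. In the case of a power $a^b$ where $b$ contains a variable, the normal form is divisible by the monomial $\nf a^{\,\nf b-c(b)}\ne1$, so its constant coefficient is $0$.

The constant terms of the exponents can be computed in time polynomial in $n+\log C$. First mark the nodes whose constant term is zero. Then evaluate recursively from the exponents, stopping at marked nodes. Every value that is needed is at most $C$.

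List the exponentiation nodes as $f_i^{g_i}$, for $d<i\le N$, with subterms first. Note that $N\le n$. Put $c_i=c(g_i)$ and
\[
y_j=x_j\quad(j\le d),\qquad y_i=\nf{f_i}^{\;\nf{g_i}-c_i}\quad(i>d).
\]
Each $y_i$ is a monomial of $R$, possibly $1$. The algorithm never computes these monomials.

Take indeterminates $Y_1,\dots,Y_N$. In the input, replace $x_j$ by $Y_j$ and the node $f_i^{g_i}$ by $f_i^{c_i}Y_i$. Every node $a$ then computes an ordinary polynomial $\hat a(Y)$, and $\hat a(y)=\nf a$. For $i>d$ put
\[
F_i=\hat f_i,\qquad G_i=\hat g_i-c_i,\qquad r_i=F_i(\mathbf 1),
\]
and for $j\le d$ put $r_j=2$. The $r_i$ are positive integers, and $F_i,G_i$ involve only $Y_1,\dots,Y_{i-1}$. Write $F_{k,i}=Y_i\,\partial F_k/\partial Y_i$. By \eqref{eq:power} and the chain rule, for $k>d$,
\begin{equation}\label{eq:chain}
\ell(y_k)=G_k(y(u))\Bigl(\lg r_k+\sum_{i<k}\frac{F_{k,i}}{F_k}(y(v))\,\ell(y_i)\Bigr).
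\end{equation}

We clear denominators in this recursion. Let $U$ and $V$ be two copies of $Y$, and let $\Pi_k=\prod_{d<i\le k}F_i(V)$. For $d\le k\le N$ and $i,s\le k$, define integer polynomials $H^k_{is}(U,V,\xi)$ by
\begin{align*}
H^d_{is}&=\delta_{is}\,\xi_i,\\
H^k_{is}&=F_k(V)\,H^{k-1}_{is}\qquad(i<k),\\
H^k_{ks}&=G_k(U)\Bigl(\delta_{ks}\Pi_k+\sum_{i<k}F_{k,i}(V)\,H^{k-1}_{is}\Bigr),
\end{align*}
where $k>d$ in the last two lines, $\delta$ is the Kronecker symbol, and $H^{k-1}_{ik}=0$. The polynomial $H^k_{is}$ involves only the first $k-1$ entries of $U$ and $V$. For any polynomial $A(U,V,\xi)$, write $\tilde A=A(y(u),y(v),\xi)$. Then $\tilde\Pi_k\ne0$, and \eqref{eq:chain} gives by induction
\begin{equation}\label{eq:H}
\tilde\Pi_k\,\ell(y_i)=\sum_{s\le k}\tilde H^k_{is}\lg r_s\qquad(i\le k).
\end{equation}

By repeated squaring and the product rule, we can construct one circuit with gates $+,-,\times$ and the constant $1$ that computes all the $H^k_{is}$, all the $r_s$, and $\hat f(U)-\hat g(U)$. Its size is at most some $S\ge n$ that is polynomial in $n+\log C$. Put $D=2^S$. Each of these polynomials has degree at most $D$, and the absolute values of its coefficients have sum at most $2^D$. In particular $\ord_\pi(r_s)\le D$ for every prime $\pi$.

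\subsection{Test Points}

A \emph{$k$-point} is an integer matrix $h=(h_{is})_{i,s\le k}$. It stands for the tuple of positive rationals
\[
w_i=\prod_{s\le k}r_s^{h_{is}}\qquad(i\le k).
\]
For $a\in\ZZ^k$, write $w^a=\prod_iw_i^{a_i}$ and $y^a=\prod_iy_i^{a_i}$. The point is \emph{sound} if
\[
y^a=1~\Rightarrow~w^a=1\qquad\text{whenever }\|a\|_\infty\le D.
\]
It is \emph{faithful} if the converse also holds for these $a$. For an integer $t$, let $w(t)=(w_1^t,\dots,w_k^t)$.

\begin{lemma}\label{lem:eval}
Let $A(U,V,\xi)$ be an integer polynomial of degree at most $D$ that involves only the first $k$ entries of $U$ and $V$, and let $w$ be given by a $k$-point.
\begin{enumerate}
\item If the point is sound and $\tilde A=0$, then $A(w(t),w(t'),\xi)=0$ for all integers $t,t',\xi_1,\dots,\xi_d$.
\item If the point is faithful and $\tilde A\ne0$, then for $t,t',\xi_1,\dots,\xi_d$ independent and uniform in $\{1,\dots,M\}$, this value is zero with probability at most $3(D+1)^n/M$.
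\end{enumerate}
\end{lemma}
\begin{proof}
Group the vectors $a\in\{0,\dots,D\}^k$ according to the monomial $m=y^a$. By soundness, $w^a$ depends only on $m$; call it $w_m$. There are polynomials $A_{mm'}$ such that
\begin{align*}
\tilde A&=\sum_{m,m'}A_{mm'}(\xi)\,m(u)\,m'(v),\\
A(w(t),w(t'),\xi)&=\sum_{m,m'}A_{mm'}(\xi)\,w_m^t\,w_{m'}^{t'}.
\end{align*}
If $\tilde A=0$, all the $A_{mm'}$ are zero. Otherwise one of them is nonzero, and it vanishes at the chosen $\xi$ with probability at most $D/M$ \cite{schwartz}. If the point is faithful, the $w_m$ are distinct positive numbers, and there are at most $(D+1)^n$ of them. By Rolle's theorem, a nontrivial linear combination of the functions $t\mapsto w_m^t$ has fewer than $(D+1)^n$ real zeros. Apply this first to $t'$ and then to $t$.
\end{proof}

The next lemma turns residues into integers without changing their short linear relations. It is an algorithmic form of the rectification used in additive number theory \cite{blr}, and is close to the weight reduction of Frank and Tardos \cite{ft}.

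\begin{lemma}\label{lem:rect}
Given positive integers $J,B$, a prime $q>(2^{J+1}JB)^J$ and a vector $e\in(\ZZ/q)^J$, one can compute in polynomial time a vector $h\in\ZZ^J$ with $\|h\|_\infty\le q/2$ such that
\[
b\cdot h=0~\Leftrightarrow~b\cdot e\equiv0\pmod q
\]
for all $b\in\ZZ^J$ with $\|b\|_\infty\le B$.
\end{lemma}
\begin{proof}
Represent the $e_i$ by integers in $[0,q)$, and put $\epsilon=1/(2JB)$. The simultaneous approximation algorithm of \cite[Proposition~1.39]{lll} finds in polynomial time integers $\lambda,p_1,\dots,p_J$ with
\[
|\lambda e_i/q-p_i|\le\epsilon,\qquad 1\le\lambda\le2^{J(J+1)/4}\epsilon^{-J}<q.
\]
Let $h_i=\lambda e_i-p_iq$. Then $|b\cdot h|\le q/2$ and $b\cdot h\equiv\lambda\,(b\cdot e)$ modulo $q$, and $\lambda$ is invertible modulo $q$.
\end{proof}

\subsection{The Algorithm and Its Correctness}

Put
\begin{align*}
B&=D^2, & L&=(2B+1)^{n^2},\\
M&=60nL(D+1)^n, & W&=10nD^2M.
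\end{align*}
Let $\kappa$ be the least positive integer with
\[
2^\kappa>(2^{n^2+1}n^2B)^{n^2},\qquad 2^\kappa\ge120\,n(n+2)\,\kappa LW.
\]
It is polynomial in $S$.

The algorithm starts with the diagonal $d$-point $h_{jj}=(D+1)^{j-1}$. This point is faithful, because $\sum_j a_j(D+1)^{j-1}=0$ and $\|a\|_\infty\le D$ force $a=0$. It then performs rounds $k=d+1,\dots,N+1$. Round $k$ starts with a $(k-1)$-point, standing for $w$, and proceeds as follows.

\begin{enumerate}
\item Choose $t,t',\xi_1,\dots,\xi_d$ uniformly in $\{1,\dots,M\}$, and a prime $q$ uniformly between $2^{k\kappa}$ and $2^{k\kappa+1}$, all independently.
\item If $q$ divides some $r_s$, stop and accept.
\item If $k\le N$, compute the $k^2$ residues
\[
e_{is}=H^k_{is}(w(t),w(t'),\xi)\bmod q.
\]
Apply Lemma~\ref{lem:rect} to them. Its output is the new $k$-point.
\item If $k=N+1$, accept if $(\hat f-\hat g)(w(t))\equiv0\pmod q$, and reject otherwise.
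\end{enumerate}

Step~1 uses rejection sampling and a deterministic primality test \cite{aks}. We recall the Chebyshev-type bound that there are at least $Q/(3\ln 2Q)$ primes between $Q$ and $2Q$ for integers $Q\ge2$. Hence polynomially many trials make the sampling fail with probability at most $1/(20n)$. If it fails, the algorithm stops and accepts.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
The entries of the $k$-point have absolute value at most $2^{k\kappa}$. All evaluations take place modulo $q$, using the circuit and fast exponentiation. So the running time is polynomial in $S$.

Consider a round $k\le N$. For $b\in\ZZ^{k\times k}$, put $A_b=\sum_{i,s}b_{is}H^k_{is}$. For $a\in\ZZ^k$ with $\|a\|_\infty\le D$ and a prime $\pi$, define $b(a,\pi)_{is}=a_i\ord_\pi(r_s)$. Then $\|b(a,\pi)\|_\infty\le B$. By Lemma~\ref{lem:log}, we have $y^a=1$ if and only if $\sum_i a_i\ell(y_i)=0$. Taking coordinates in \eqref{eq:H} gives
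\begin{equation}\label{eq:y}
y^a=1~\Leftrightarrow~\tilde A_{b(a,\pi)}=0\text{ for all primes }\pi.
\end{equation}
Let the new point $h$ stand for $w'$. Unique factorization in $\QQ$ gives
\begin{equation}\label{eq:w}
(w')^a=1~\Leftrightarrow~b(a,\pi)\cdot h=0\text{ for all primes }\pi.
\end{equation}

\emph{True identities are accepted.} Suppose that the old point is sound. If $\|b\|_\infty\le B$ and $\tilde A_b=0$, then $b\cdot e\equiv0$ by Lemma~\ref{lem:eval}, and so $b\cdot h=0$ by Lemma~\ref{lem:rect}. By \eqref{eq:y} and \eqref{eq:w}, the new point is sound. Thus every point is sound, whatever the random choices. If $\Nplus\vDash f\equiv g$, then $(\hat f-\hat g)(y)=0$ by Theorem~\ref{thm:wilkie}, and Lemma~\ref{lem:eval} shows that step~4 cannot reject.

\emph{False identities are rejected with high probability.} Suppose that $\nf f\ne\nf g$. In a round $k\le N$, call \emph{critical} the polynomials $A_b$ with $\|b\|_\infty\le B$ and $\tilde A_b\ne0$. In the last round, the only critical polynomial is $\hat f(U)-\hat g(U)$. Each round has at most $L$ critical polynomials.

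Call a round \emph{good} if it does not stop in steps 1 and 2, and every critical polynomial is nonzero modulo $q$ at $(w(t),w(t'),\xi)$. By Lemma~\ref{lem:rect}, \eqref{eq:y} and \eqref{eq:w}, a good round $k\le N$ produces a faithful point. A good last round rejects. There are at most $n$ rounds, so it suffices to show that a round which starts with a faithful point fails to be good with probability at most $3/(20n)$.

The sampling fails with probability at most $1/(20n)$. By Lemma~\ref{lem:eval} and the choice of $M$, the probability that some critical polynomial has the value $0$ in $\QQ$ is at most $1/(20n)$. Fix $t,t',\xi$ for which none has, and let
\[
\varrho=(r_1\cdots r_N)^{M2^{(k-1)\kappa}}.
\]
Each of $w_i^t$, $w_i^{t'}$ and $\xi_j$ is at most $\varrho$, and becomes an integer when multiplied by $\varrho$. Hence $\varrho^D$ times the value of a critical polynomial is a nonzero integer of absolute value at most $n^2B\,2^D\varrho^{2D}$. Its number of prime factors is at most
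\[
5D+2nD^2M2^{(k-1)\kappa}\le W2^{(k-1)\kappa}.
\]
At most $nD\le W$ primes divide $r_1\cdots r_N$. So at most $2LW2^{(k-1)\kappa}$ choices of $q$ prevent the round from being good. There are at least $2^{k\kappa}/(3(n+2)\kappa)$ choices in all. The ratio is at most $6(n+2)\kappa LW2^{-\kappa}\le1/(20n)$, as required.
\end{proof}

\section{From Arithmetic Equality to Isomorphism}\label{sec:types}

Part~2 of Theorem~\ref{thm:main} follows from part~1, Theorems~\ref{thm:sound} and~\ref{thm:wilkie}, and the following statement.

\begin{theorem}\label{thm:transfer}
If $\nf f=\nf g$, then $f\cong g$.
\end{theorem}

We use Lov\'asz's method of proving isomorphism by counting homomorphisms \cite{lovasz}. There may be infinitely many lambda terms between two types, so we first single out finitely many of them.

\subsection{Finite Categories of Definable Maps}

Call a type \emph{split} if the normal form of every exponent in it is a monomial. By induction, every type is HSI-equal to a sum of split types whose normal forms are monomials. For a power, write $a^{\mu_1+\dots+\mu_k}$ as $\prod_i a^{\mu_i}$, replace $a^{\mu_i}$ by $a$ when $\mu_i$ is trivial, and distribute. We may therefore assume that $f$ and $g$ are split.

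Give $1$ and the variables rank $0$. The rank of a sum or product is the larger of the two ranks, and $a^b$ has rank $\max(\operatorname{rank}a,1+\operatorname{rank}b)$. Let $\Scal_h$ be the set of split types of rank at most $h$, and let $\Scal_{-1}$ consist of the products of copies of $1$.

Let $\rho$ range over the interpretations of the variables by nonempty finite sets, and let $\sem a_\rho$ be the resulting set interpretation of $a$. A \emph{definable map} $a\to b$ is a family of functions $\sem a_\rho\to\sem b_\rho$ denoted by a single closed lambda term. We prove the following by induction on $h$.

\begin{quote}
$(*_h)$ There is a category of definable maps with objects $\Scal_h$ and finite hom-sets, in which $1$ is terminal, $ab$ with its usual projections is a product, and any two objects with the same normal form are isomorphic.
\end{quote}

This is clear for $h=-1$. Let $h\ge0$, and let $\Dcal$ be a category given by $(*_{h-1})$. We use $\mu,\nu$ for its objects.

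A \emph{world} is a pair $(P,X)$, where $P$ is a functor from $\Dcal$ to finite sets that preserves finite products, and $X=(X_1,\dots,X_d)$ is a tuple of finite sets, possibly empty. A morphism $(P,X)\to(P',X')$ consists of a natural transformation $P'\to P$ and functions $X_j\to X'_j$. Each $a\in\Scal_h$ defines a functor $\fun a$ from worlds to finite sets. The unit, sums and products are interpreted pointwise, and
\[
\fun{x_j}(P,X)=X_j,\qquad \fun{a^\mu}(P,X)=\fun a(P,X)^{P(\mu)}.
\]
Each $\rho$ gives a \emph{standard} world $(\sem{-}_\rho,\rho)$, at which $\fun a$ has the value $\sem a_\rho$.

Let $\Delta$ be a small diagram of worlds $(P_i,X^i)$. Write $\Gamma(\Delta,a)$ for the limit of $\fun a$ over $\Delta$, that is, the set of compatible families of elements. Let $\Delta/\mu$ be the diagram indexed by the pairs $(i,t)$ with $t\in P_i(\mu)$. Its arrows $(i,t)\to(i',t')$ are the arrows $i\to i'$ whose transformation $P_{i'}\to P_i$ sends $t'$ to $t$. Directly from the definitions,
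\begin{equation}\label{eq:slice}
\begin{gathered}
\Gamma(\Delta,a^\mu)\cong\Gamma(\Delta/\mu,a),\\
\Delta/1\cong\Delta,\qquad(\Delta/\mu)/\nu\cong\Delta/(\mu\nu).
\end{gathered}
\end{equation}
Isomorphic objects $\mu$ of $\Dcal$ give isomorphic diagrams $\Delta/\mu$. A limit over $\Delta$ is the product of the limits over its connected components, whose set we denote by $\pi_0(\Delta)$. Limits preserve products, and limits over connected diagrams also preserve sums.

Call $\Delta$ \emph{bounded} if, for every $\mu$, the set $\pi_0(\Delta/\mu)$ is finite and $\Gamma(\Delta',x_j)$ is finite for all $\Delta'\in\pi_0(\Delta/\mu)$ and all $j$. By \eqref{eq:slice}, each such $\Delta'$ is again bounded.

\begin{lemma}\label{lem:count}
If $\Delta$ is bounded and $a\in\Scal_h$, then $\Gamma(\Delta,a)$ is finite, and its size depends only on $\Delta$ and $\nf a$.
\end{lemma}
\begin{proof}
We may assume that $\Delta$ is connected. Call a monomial \emph{realized} if it is $\nf\mu$ for an object $\mu$ of $\Dcal$. This $\mu$ is unique up to isomorphism in $\Dcal$, and products of realized monomials are realized. Define ring homomorphisms $\chi_\Delta:R\to\ZZ$, for all connected bounded $\Delta$ at once, by recursion on the construction of $Z$:
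\[
\chi_\Delta(x_j)=\#\Gamma(\Delta,x_j),\quad
\chi_\Delta([p,\nf\mu])=\!\!\prod_{\Delta'\in\pi_0(\Delta/\mu)}\!\!\chi_{\Delta'}(p),
\]
and $\chi_\Delta([p,m])=1$ if $m$ is not realized. By the same recursion, isomorphic diagrams receive the same homomorphism, so the choice of $\mu$ does not matter.

Let $\nf\mu$ be a monomial, and let $F$ be a product of members of $\Pcal$ and of indeterminates $[p,m]$ with $m$ realized. Then
\begin{equation}\label{eq:chi}
\chi_\Delta(F^{[\nf\mu]})=\prod_{\Delta'\in\pi_0(\Delta/\mu)}\chi_{\Delta'}(F).
\end{equation}
If $\nf\mu=1$, this holds because $\Delta/\mu\cong\Delta$. Otherwise it is enough to check it on generators. For $F\in\Pcal$ it is the definition, and for $F=[p,\nf\nu]$ it follows from $(\Delta/\mu)/\nu\cong\Delta/(\mu\nu)$.

By induction on $a\in\Scal_h$, every indeterminate $[p,m]$ of the polynomial $\nf a$ has $m$ realized. So \eqref{eq:chi} applies to $F=\nf a$. A second induction on $a$, using \eqref{eq:slice} and \eqref{eq:chi} for powers, gives $\#\Gamma(\Delta,a)=\chi_\Delta(\nf a)$.
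\end{proof}

For a functor $E$ from worlds to finite sets, let $\Delta_E$ be its diagram of elements. Natural transformations $E\to\fun b$ are exactly the members of $\Gamma(\Delta_E,b)$.

We describe $\Delta_{\fun a}/\mu$. A \emph{$\mu$-shape} of $a$ is a finite tree labelled by subterms of $a$, with $a$ at the root. A sum has one child, labelled by a chosen summand. A product has both factors as children. A power $b^\nu$ has one child labelled $b$ for each $\phi\in\Dcal(\mu,\nu)$. Variables and $1$ have no children.

An object of $\Delta_{\fun a}/\mu$ is a tuple $(P,X,\alpha,t)$ with $\alpha\in\fun a(P,X)$ and $t\in P(\mu)$. It determines a shape $s$ and a value at each node of $s$: decompose $\alpha$, applying each function encountered to the arguments $P(\phi)(t)$. Arrows of the diagram preserve the shape. By the Yoneda lemma there are arrows
\begin{equation}\label{eq:zigzag}
(P,X,\alpha,t)\longrightarrow(\Dcal(\mu,-),X,\alpha',\mathrm{id})\longleftarrow o_s .
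\end{equation}
The first is the identity on $X$. The object $o_s$ depends only on $s$. Its functor is $\Dcal(\mu,-)$, its $j$th set is the set of leaves of $s$ labelled $x_j$, and each such leaf is its own value. The second arrow sends each of these leaves to its value in $X$. So the components of $\Delta_{\fun a}/\mu$ are the finitely many diagrams $\Delta_s$, where $\Delta_s$ consists of the objects of shape $s$.

\begin{lemma}\label{lem:iso}
For $a,b\in\Scal_h$ there are finitely many natural transformations $\fun a\to\fun b$. If $\nf a=\nf b$, one of them is an isomorphism.
\end{lemma}
\begin{proof}
Let $E$ be a quotient functor of $\fun a$. Each object of $\Delta_E/\mu$ is joined to the image of some $o_s$ by the image of \eqref{eq:zigzag}. Hence there are finitely many components. A compatible family of elements of the sets $X_j$ on a component is determined by its values at the images of the $o_s$ in that component. Thus $\Delta_E$ is bounded. By Lemma~\ref{lem:count}, the number of transformations $E\to\fun b$ is finite and depends only on $E$ and $\nf b$.

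Suppose that $\nf a=\nf b$. Let $\Theta$ be the finite set of kernel congruences of transformations from $\fun a$ to $\fun a$ or to $\fun b$. Let $n_a(\theta)$ and $n_b(\theta)$ count the transformations of each kind with kernel $\theta$. Taking $E=\fun a/\theta$ gives
\[
\sum_{\theta'\supseteq\theta}n_a(\theta')=\sum_{\theta'\supseteq\theta}n_b(\theta')\qquad(\theta\in\Theta).
\]
By downward induction, $n_a=n_b$. The identity of $\fun a$ is injective, so there is a pointwise injective transformation $\fun a\to\fun b$. By symmetry there is one in the other direction. All values are finite sets, so both are pointwise bijective.
\end{proof}

\subsection{Recovering the Lambda Terms}

The next argument resembles normalization by evaluation for sums \cite{adhs}.

\begin{lemma}\label{lem:define}
For $a,b\in\Scal_h$, the components of a natural transformation $\fun a\to\fun b$ at the standard worlds form a definable map.
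\end{lemma}
\begin{proof}
For a $\mu$-shape $s$ of $a$, let $\Sigma_s$ be the context with a variable $t:\mu$ and, for each node of $s$, a variable whose type is the label of that node. A standard object of $\Delta_s$ gives values to these variables. We show by induction on $b$, for all $\mu$ and $s$, that each $\gamma\in\Gamma(\Delta_s,b)$ agrees at all standard objects with some term of type $b$ in context $\Sigma_s$.

The unit and products are immediate. For a sum, $\gamma$ lies in one summand because $\Delta_s$ is connected. For $b=x_j$, the value of $\gamma$ at $o_s$ is a leaf of $s$, and by \eqref{eq:zigzag} the variable of that leaf defines $\gamma$.

Let $b=b_0^\nu$. Then $\gamma\in\Gamma(\Delta_s/\nu,b_0)$, and $\Delta_s/\nu$ is the disjoint union of the $\Delta_{s'}$ for the $\mu\nu$-shapes $s'$ that restrict to $s$ along the projection $\mu\nu\to\mu$. The sets $\sem\nu_\rho$ are nonempty, so composition with this projection embeds each $\Dcal(\mu,\nu')$ in $\Dcal(\mu\nu,\nu')$. The shapes $s'$ are therefore exactly the extensions of the tree $s$ by subtrees at the new arguments.

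The required term begins with $\lambda t'^{\,\nu}$. It applies the variable of each power node of $s$ to the new arguments $\phi(t,t')$, which are definable. It decomposes the results by projections, case distinctions and further applications, as in the definition of a shape. Each branch determines an extension $s'$ and supplies terms for all the variables of $\Sigma_{s'}$. In that branch we use the term given by the induction hypothesis for $b_0$ and $s'$.

Finally, a transformation $\fun a\to\fun b$ consists of one member of $\Gamma(\Delta_s,b)$ for each $1$-shape $s$. Decomposing an input of type $a$ in the same way gives the closed term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Take as arrows $a\to b$ the restrictions to standard worlds of the natural transformations $\fun a\to\fun b$. By Lemmas~\ref{lem:iso} and~\ref{lem:define}, this category satisfies $(*_h)$, which completes the induction. For $h$ large, we obtain lambda terms between $f$ and $g$ whose composites denote identities under every interpretation by nonempty finite sets.

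The same then holds when empty sets are allowed. Given such an interpretation, enlarge its base sets to nonempty ones. The logical relation generated by the identity on the old base sets is a partial surjection from the new interpretation onto the old one at every type of $\Ecal$, so equations transfer, as in \cite{friedman}.

Scherer \cite{scherer} proved that terms which agree under all interpretations by finite sets are $\beta\eta$-equal, in the calculus that also has an empty type. That calculus is conservative over ours. Indeed, adjoin to our syntactic category an initial object $0$ with no arrows into it from old objects. With $0^a=0$ for old $a$, and $a^0=1$ for all $a$, this is a bicartesian closed category, and the inclusion is faithful and preserves the structure. Hence $f\cong g$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Nested exponentiation produces values of non-elementary size, but it does not take identity testing out of randomized polynomial time. Without the constant $1$ this holds for all inputs. With it, the additional cost is governed by the constant terms of the exponents. For the classes in Corollary~\ref{cor:corp}, it also follows that non-isomorphism has certificates of polynomial size, and that isomorphism is decidable deterministically in polynomial space. We have made no attempt to optimize the degree of the polynomial.

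\subsection{Open Problems}

\subsubsection{Towers of Closed Terms}
For closed inputs, $C$ is essentially the largest exponent, and our bound is that of evaluation modulo a random prime \cite{schonhage}. We do not know an elementary bound in $n$ alone for comparing closed terms. Our method relies on the linear independence of distinct monomials, which fails for numbers: $2^3+1=3^2$. Power circuits \cite{muw} allow towers with base $2$ to be compared in polynomial time, but without general multiplication or arbitrary bases. Can the dependence on $C$ be removed?

\subsubsection{Derandomization}
Identity testing for arithmetic circuits over $\ZZ$ reduces to our problem, even without $1$ and exponentiation. Homogenize the circuit with a new variable that replaces $1$, using repeated squaring to equalize formal degrees. Then represent each gate as the difference of two circuits without subtraction, starting from $x=(x+x)-x$. A deterministic polynomial algorithm for inputs with sharing would therefore derandomize polynomial identity testing, and so imply circuit lower bounds \cite{ki}. Is there a deterministic reduction in the other direction?

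\subsubsection{Short Coercions}
The algorithm finds that two types are isomorphic without producing the lambda terms, and those of Section~\ref{sec:types} may be very large. How large do they have to be?

\subsection{Other Related Work}

W.~A.~Martin \cite{wmartin} and Gonnet \cite{gonnet} compared expressions with exponentials by hashing them into finite fields. Li and Wu \cite{liwu} analyzed a test of this kind for circuits whose exponentiation gates are not nested. Such methods evaluate an exponent modulo the order of a multiplicative group, so nested exponents call for a chain of related moduli. Lemma~\ref{lem:rect} lets us choose an unrelated prime in each round.

That the algebraic relations between exponentials and logarithms come from linear and multiplicative ones is the content of the theorems of Ax \cite{ax} and Risch \cite{risch}. The proof of Lemma~\ref{lem:log} uses a standard pole argument from that subject.

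Alsulami, Jackson and Kinyon \cite{ajk} recently used Wilkie's normal form to show that multiplicatively idempotent models of HSI satisfy all identities of $\Nplus$. This is a counterpart of Theorem~\ref{thm:transfer} for logical equivalence.

\end{document}
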